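\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{introprop}[introthm]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb C}
\newcommand{\zz}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Base points of toric fundamental forms]
{On base points of toric fundamental forms:\\
a proof in exponential coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the projective toric variety parametrized by the Laurent
monomials with exponents in a finite set $S\subseteq\zz^k$. By a theorem
of Laface and Ugaglia, a tangent direction $[v]$ at the identity is a
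base point of the $m$-th fundamental form of $X$ exactly when a
polynomial with top degree part $(v\cdot x)^m$ vanishes on $S$. We prove
this in a few lines, by expanding the hyperplane sections of $X$ in
exponential coordinates. The same expansion gives the multiplicity of a
base point.
\end{abstract}

\maketitle

\section*{Introduction}

Let $q$ be a smooth point of a complex projective variety
$X\subseteq\pp^n$. The tangent cones of the hyperplane sections of
multiplicity $m$ at $q$ make up a linear system on $\pp(T_qX)$, the
{\em $m$-th fundamental form} of $X$ at $q$ (see~\cite{GH,IR}). A base
point of this form is a tangent direction shared by all these sections,
so it survives as a base point when $q$ is blown up.

This note concerns the toric case. To fix the notation, let $M=\zz^k$
and $N=\Hom(M,\zz)$, and write $M_\cc$ and $N_\cc$ for their
complexifications. Let $S\subseteq M$ be a set of $n+1$ points whose
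differences generate $M$, and let $X=X(S)$ be the closure of the image of
\[
 f\colon(\cc^*)^k\to\pp^n,\qquad u\mapsto[\,u^p : p\in S\,].
\]
Put $\one=f(1,\dots,1)$. Sending $v\in N$ to the velocity of
$t\mapsto f(t^v)$ at $t=1$, and extending linearly, identifies $N_\cc$
with $T_\one X$. Perkinson~\cite{Pe} showed that the $m$-th fundamental
form at $\one$ is incomplete exactly when $S$ is contained in an affine
hypersurface of degree $m$. Laface and Ugaglia~\cite[Theorem~1]{LU}
found the following criterion for base points, and used it to produce
weighted projective spaces whose blow-up at $\one$ is not a Mori dream
space.

\begin{introthm}[Laface--Ugaglia]
\label{bs}
For $m\geq2$ and a nonzero vector $v\in N_\cc$, the following two
conditions are equivalent:
\begin{enumerate}
\item $[v]$ is a base point of the $m$-th fundamental form of $X(S)$
at $\one$;
\item $S$ is contained in a hypersurface of $M_\cc$ with equation
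\[
 (v\cdot x)^m+(\text{terms of degree}<m)=0.
\]
\end{enumerate}
\end{introthm}

Our aim is a simpler proof. The only earlier one we know
is~\cite[\S2]{LU}, which follows Perkinson and differentiates in the
coordinates $u_i$. The derivatives of $u^p$ at the identity are falling
factorials in $p$, while (2) is about powers of $p$, and much of that
proof is spent passing from the former to the latter. It introduces a
jet matrix and a second matrix of leading terms, compares them by row
operations, and then compares two vectors of polynomials built from them
modulo the jets of lower order. In the coordinates $z_i=\log u_i$ none
of these steps is needed: the monomial $u^p$ becomes $e^{z\cdot p}$,
whose Taylor coefficients are already powers of $p$. What remains is the
exponential series, together with the fact that a linear equation
follows from a system of linear equations exactly when it is a linear
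combination of them.

Both ingredients have a history. The linear algebra step also occurs
in~\cite{LU}. Lowest order terms of sums of exponentials are the basic
tool in the work of de~Boor and Ron on polynomial
interpolation~\cite{BR1,BR2,BR3}, and we owe the device to them; see
Remark~\ref{rem:BR} for the precise relation. The description of the
osculating spaces of $X(S)$ by powers of the points of $S$ is
known~\cite{Pe,DP}. Gundlach~\cite[\S4]{Gu} obtains the corresponding
test for multiplicities, equation~\eqref{eq:mult} below, from the
operators $u_i\,\partial/\partial u_i$, which he compares with ordinary
derivatives by induction. Our contribution is to compute the
fundamental form itself in the exponential chart, so that no such
comparison has to be made. We use none of the results just mentioned.

The same computation also detects multiple base points. The case $r=0$
of the next statement is Theorem~\ref{bs}.

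\begin{introprop}
\label{pro:mult}
For $m$ and $v$ as above and $0\leq r\leq m$, the following two
conditions are equivalent:
\begin{enumerate}
\item every member of the $m$-th fundamental form of $X(S)$ at $\one$
has multiplicity at least $r+1$ at $[v]$;
\item for every homogeneous polynomial $Q$ of degree $r$ on $M_\cc$,
some polynomial
\[
 (v\cdot x)^{m-r}\,Q(x)+(\text{terms of degree}<m)
\]
vanishes on $S$.
\end{enumerate}
\end{introprop}

The note is organized in three sections. Section~\ref{pre} recalls the
definition of fundamental forms and the exponential chart.
Section~\ref{proof} contains the proof of Theorem~\ref{bs}, followed by
two examples. In Section~\ref{app} we describe the whole fundamental
form and deduce Proposition~\ref{pro:mult}.

\section{Preliminaries}
\label{pre}

We first write the fundamental forms of a projective variety in local
coordinates, and then choose coordinates on $X(S)$.

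\subsection{Fundamental forms}
\label{ff}
Let $q$ be a smooth point of $X\subseteq\pp^n$, let $H$ be the
hyperplane class, and let $\pi$ be the blow-up at $q$, with exceptional
divisor $E=\pp(T_qX)$. A linear form whose restriction to $X$ vanishes
to order at least $m$ at $q$ defines a section of $\pi^*H-mE$. The
restrictions of these sections to $E$ give the {\em $m$-th fundamental
form}. A {\em base point} is a common zero of all these restrictions; in
particular, if they are all zero, every point of $E$ is a base point.

Take any holomorphic coordinates $z$ centred at $q$ and any local
trivialization of $\mathcal O_X(H)$. A linear form then becomes a power
series $F=F_0+F_1+\cdots$, with $F_j$ homogeneous of degree $j$. The
blow-up is locally given by $z=tw$, with $E=\{t=0\}$, and if $F$ has
order at least $m$, then $t^{-m}F(tw)$ restricts to $F_m(w)$ on $E$.
Hence the $m$-th fundamental form consists of
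\begin{equation}
\label{eq:ff}
 \text{the polynomials $F_m$, for the linear forms $F$ with }
 F_0=\dots=F_{m-1}=0.
\end{equation}

\subsection{Toric varieties}
\label{tor}
Since the differences of $S$ generate $M$, the ratios of the homogeneous
coordinates of $f$ generate the ring of Laurent polynomials. So $f$ is a
closed embedding into the torus of $\pp^n$, and thus an isomorphism onto
an open subset of $X=X(S)$. It follows that
\begin{equation}
\label{eq:chart}
 N_\cc=\cc^k\to X,\qquad
 z\mapsto f(e^{z_1},\dots,e^{z_k})=[\,e^{z\cdot p} : p\in S\,]
\end{equation}
is a holomorphic chart near $z=0$, centred at $\one$. For $v\in N$ it
sends $sv$ to $f(t^v)$, where $t=e^s$. Its differential at $0$ is
therefore the identification $N_\cc=T_\one X$ of the introduction.

\section{Proof of Theorem~\ref{bs}}
\label{proof}

We use the usual notation for multi-indices $\alpha\in\zz_{\geq0}^k$,
with $0^0=1$.

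\begin{proof}[Proof of Theorem~\ref{bs}]
In the chart~\eqref{eq:chart}, the linear form with coefficients
$c=(c_p)_{p\in S}$ is $F(z)=\sum_{p\in S}c_p\,e^{z\cdot p}$. Its part of
degree $j$ is
\begin{equation}
\label{eq:taylor}
 F_j(z)=\frac1{j!}\sum_{p\in S}c_p\,(z\cdot p)^j
 =\sum_{|\alpha|=j}\frac{z^\alpha}{\alpha!}\sum_{p\in S}c_p\,p^\alpha .
\end{equation}
So $F_0=\dots=F_{m-1}=0$ means that $c$ solves the linear system
\begin{equation}
\label{eq:mult}
 \sum_{p\in S}c_p\,p^\alpha=0\qquad(|\alpha|<m),
\end{equation}
and $F_m(v)=0$ means that $c$ solves the linear equation
\begin{equation}
\label{eq:base}
 \sum_{p\in S}c_p\,(v\cdot p)^m=0.
\end{equation}
By~\eqref{eq:ff}, condition (1) says that every solution
of~\eqref{eq:mult} solves~\eqref{eq:base}. This holds if and only if
\eqref{eq:base} is a linear combination of the
equations~\eqref{eq:mult}, that is, if and only if there are
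$b_\alpha\in\cc$ with
\[
 (v\cdot p)^m=\sum_{|\alpha|<m}b_\alpha\,p^\alpha
 \qquad\text{for all }p\in S.
\]
This is condition (2).
\end{proof}

The proof makes no assumption on the forms of lower order or on the
normality of $X$. It also allows $v$ to be any complex direction, and
non-real base points do occur.

\begin{example}
Let $S=\{(0,0),(1,0),(0,1),(-1,-1)\}$ and $m=2$. The solutions
of~\eqref{eq:mult} are the multiples of $c=(-3,1,1,1)$, for which
\[
 F=e^{z_1}+e^{z_2}+e^{-z_1-z_2}-3=z_1^2+z_1z_2+z_2^2+\cdots.
\]
The base points are thus $[1:\omega]$, with $\omega$ either of the
primitive cube roots of unity. Accordingly, $S$ lies on the parabola
$(x_1+\omega x_2)^2=x_1+\omega^2x_2$: at the four points, both sides
take the values $0,1,\omega^2,\omega$.
\end{example}

\begin{remark}
The fundamental form is defined here by hyperplane sections, which are
the sections used in the proof in~\cite[\S2]{LU}. The definition
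in~\cite[\S1.1]{LU} is phrased in terms of all of
$H^0(X,\mathcal O_X(H))$, and the two agree when $X$ is linearly normal.
Our proof treats the complete series as well. That space is stable under
the torus, so it is spanned by the monomials $u^p$ with $p$ in a finite
set $S'\supseteq S$, and the argument applies word for word with $S'$ in
place of $S$. The next example shows that this replacement is necessary.
\end{remark}

\begin{example}
Let $S=\{0,1,3,4\}$ and $m=4$, so that $X$ is a smooth rational quartic
in $\pp^3$. The polynomial $x(x-1)(x-3)(x-4)$ vanishes on $S$, and
indeed~\eqref{eq:mult} is a Vandermonde system with only the zero
solution. The complete series has $S'=\{0,1,2,3,4\}$. It contains
$(e^z-1)^4=z^4+\cdots$, so its fourth form has no base point, and indeed
no quartic vanishes on $S'$.
\end{example}

\section{Applications}
\label{app}

The proof above uses nothing about the shape of
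equation~\eqref{eq:base}. Changing that equation gives all the linear
conditions satisfied by the fundamental form. For a polynomial $P$ on
$M_\cc$, write
$P(\partial)=P(\partial/\partial z_1,\dots,\partial/\partial z_k)$.

\begin{proposition}
\label{pro:apolar}
Let $P$ be homogeneous of degree $m$. Then $P(\partial)$ annihilates the
$m$-th fundamental form of $X(S)$ at $\one$ if and only if some
polynomial $P+(\text{terms of degree}<m)$ vanishes on $S$.
\end{proposition}

\begin{proof}
By~\eqref{eq:taylor} we have $P(\partial)F_m=\sum_{p\in S}c_p\,P(p)$.
This is zero for all solutions of~\eqref{eq:mult} if and only if there
are $b_\alpha\in\cc$ with $P(p)=\sum_{|\alpha|<m}b_\alpha\,p^\alpha$ for
all $p\in S$.
\end{proof}

\begin{remark}
\label{rem:BR}
The pairing $(P,G)\mapsto P(\partial)G$ between forms of degree $m$ is
perfect. So Proposition~\ref{pro:apolar} determines the fundamental
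form, and in particular it contains Perkinson's criterion. The
proposition is a geometric version of a theorem of de~Boor and Ron
(\cite{BR2,BR3}; see also~\cite[\S\S2.4--2.5]{HR}). They consider the
{\em least space} of $S$, spanned by the lowest order terms of the sums
$\sum c_p\,e^{z\cdot p}$, and show that it is the common kernel of the
operators $P(\partial)$, where $P$ runs over the top degree parts of the
polynomials vanishing on $S$. By~\eqref{eq:ff} and~\eqref{eq:chart}, the
$m$-th fundamental form is the degree $m$ part of the least space.
Theorem~\ref{bs} could therefore be deduced from their theorem too, at
the cost of that theorem and of the apolarity pairing.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{pro:mult}]
Let $G$ be a form of degree $m$ in $z$. If its partial derivatives of
order $r\leq m$ vanish at $v$, then so do those of lower order, by
Euler's formula. Hence $G$ has multiplicity at least $r+1$ at $[v]$ if
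and only if $(Q(\partial)G)(v)=0$ for all forms $Q$ of degree $r$. Since
$Q(\partial)G$ is homogeneous of degree $m-r$,
\[
 (m-r)!\,(Q(\partial)G)(v)=(v\cdot\partial)^{m-r}\,Q(\partial)\,G.
\]
It remains to apply Proposition~\ref{pro:apolar} to
$P=(v\cdot x)^{m-r}Q$.
\end{proof}

\end{document}
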